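\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\op{{\rm op}}
\def\cut{{\rm cut}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Roth's Theorem and the Gowers norm]{The sharp Gowers norm condition for Roth's Theorem and triangle removal in sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roth's Theorem holds relative to a set of density $p$ if the normalized indicator function $\nu$ of the set is close enough to 1 in the Gowers $U^2$ norm. Conlon, Fox and Zhao showed that $\|\nu-1\|_{U^2}=o(p^2)$ is enough. We prove that $o(p^{3/4})$ is enough, and this is best possible. More generally, the Triangle Removal Lemma holds inside every graph of density $p$ with at most $(1+o(p^3))p^4n^4$ closed walks of length four. We also weaken the corresponding condition for progressions of every length.
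\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $Z$ be a finite abelian group. For $f:Z\to\R$, the density of $(r+1)$-term progressions in $f$ is
$$\Lambda_{r+1}(f)=\E_{a,d}\,f(a)f(a+d)\cdots f(a+rd).$$
A {\em relative Szemer\'edi theorem} gives conditions on a function $\nu\ge0$ under which $\Lambda_{r+1}(f)$ is bounded away from 0 whenever $0\le f\le\nu$ and $\E f$ is bounded away from 0. The main example is $\nu=1_S/p$, where $S$ is a set of small density $p$. Green and Tao \cite{GT} proved a theorem of this type in their work on the primes, and Conlon, Fox and Zhao \cite{CFZ2} reduced its hypotheses to a list of linear forms conditions.

It would be much simpler to have only one quantity to check, and the natural candidate is the Gowers norm
$$\|g\|_{U^r}=\Bigl(\E_{a,d_1,\ldots,d_r}\prod_{\omega\in\{0,1\}^r}g(a+\omega_1d_1+\cdots+\omega_rd_r)\Bigr)^{1/2^r}.$$
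Gowers and Green asked whether a condition $\|\nu-1\|_{U^s}=o(1)$ is sufficient (see \cite[Section 7]{CFZ2}). Shao \cite{Sh} has recently shown that it is not, for the counting statement considered here. So the norm must be small in terms of $p$, and the problem is to decide how small. To our knowledge, the best previous result is the following (here $N\to\infty$ through the primes, and $p=p(N)\in(0,1]$).

\begin{theorem}[Conlon, Fox and Zhao \cite{CFZ3}]\label{cfz}
For every $r\ge2$ and $\alpha>0$ there is $c>0$ with the following property. Suppose that $\nu:\Z_N\to[0,1/p]$ satisfies $\|\nu-1\|_{U^r}=o(p^r)$. If $N$ is large, $0\le f\le\nu$ and $\E f\ge\alpha$, then $\Lambda_{r+1}(f)\ge c$.
\end{theorem}

There is a parallel problem for graphs, where the $U^2$ norm corresponds to counting four-cycles. Write $\hom(C_m,\Gamma)$ for the number of closed walks of length $m$ in $\Gamma$. A graph with $n$ vertices and density $p$ has $\hom(C_4,\Gamma)\ge(pn)^4$, and for constant $p$ asymptotic equality forces the right count of every fixed subgraph \cite{CGW}. In sparse graphs, an upper bound on four-cycles still gives a removal lemma for five-cycles, as shown by Conlon, Fox, Sudakov and Zhao \cite{CFSZ}. Triangles are harder: Alon \cite{A} constructed triangle-free graphs with $\hom(C_4,\Gamma)=(1+O(p))(pn)^4$ and $p\to0$.

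Kohayakawa, R\"odl, Schacht and Skokan \cite{KRSS} proved the Triangle Removal Lemma inside jumbled graphs, and in particular inside regular graphs whose nontrivial eigenvalues are all $o(p^3n)$ (see \cite{CFZ1,C} for extensions and discussion). A recent preprint \cite{Kn} shows that the exponent 3 cannot be reduced. An eigenvalue bound of $p^3n$ gives a Gowers norm bound of $p^{3/4}$, so for $r=2$ this leaves a gap between the exponents $3/4$ and $2$. We close this gap by showing that $3/4$ is the right answer.

\subsection{Results}

Our first result needs only a bound on the second moment of $\nu$. Note that $\E\nu^2=1/p$ when $\nu=1_S/p$.

\begin{theorem}[Relative Roth Theorem]\label{roth}
For every $\alpha>0$ there is $\delta>0$ with the following property. Let $Z$ be an abelian group of odd order, let $p\in(0,1]$, and suppose that $\nu:Z\to[0,\infty)$ satisfies
$$\E\nu^2\le1/p,\qquad\|\nu-1\|_{U^2}\le\delta p^{3/4}.$$
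If $0\le f\le\nu$ and $\E f\ge\alpha$, then $\Lambda_3(f)\ge\delta$.
\end{theorem}

For graphs, it is enough to know the number of closed walks of a single even length.

\begin{theorem}[Triangle removal from one cycle count]\label{graph}
For every $\epsilon>0$ and $\ell\ge2$ there is $\delta>0$ with the following property. Let $\Gamma$ be a graph with $n$ vertices and $pn^2/2$ edges such that
$$\hom(C_{2\ell},\Gamma)\le(1+\delta p^{4\ell-5})(pn)^{2\ell}.$$
Then every subgraph of $\Gamma$ with at most $\delta p^3n^3$ triangles can be made triangle-free by deleting at most $\epsilon pn^2$ edges.
\end{theorem}

A regular graph with nontrivial eigenvalues at most $\lambda$ in modulus has $\hom(C_4,\Gamma)\le(pn)^4+\lambda^2pn^2$. So the case $\ell=2$ contains the eigenvalue form of the theorem in \cite{KRSS}. Its hypothesis is much weaker, as it allows a nontrivial eigenvalue of order $p^{7/4}n$. This is larger even than the bound $p^2n$ that is needed to find a single triangle from the second eigenvalue alone \cite{A}.

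In both theorems, the small constant $\delta$ in the hypothesis on $\nu$ or $\Gamma$ cannot be replaced by a large one.

\begin{theorem}[Sharpness]\label{sharp}
There is a constant $C$ such that the following hold for every prime $q\ge5$, with $n=q^6$ and $p=(1-q^{-3})/q$.
\begin{enumerate}
\item There is a graph $\Gamma$ with $n$ vertices and $pn^2/2$ edges such that $\hom(C_{2\ell},\Gamma)\le(1+25^{\ell-1}p^{4\ell-5})(pn)^{2\ell}$ for all $\ell\ge2$, and some subgraph with at most $p^4n^3$ triangles cannot be made triangle-free by deleting fewer than $pn^2/15$ edges.
\item There are sets $T'\subset S'\subset\Z_n$ with $|S'|=pn$ and $|T'|\ge|S'|/160$ such that $\|1_{S'}/p-1\|_{U^2}\le Cp^{3/4}$ and $\Lambda_3(1_{T'}/p)\le3p$.
\end{enumerate}
\end{theorem}

Theorem \ref{sharp} comes from an example with eigenvalues $O(p^3n)$. In view of \cite{Kn}, we claim no novelty for the existence of such examples; we give a short construction in order to have the precise statement. The main work lies in Theorems \ref{roth} and \ref{graph}.

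For longer progressions we do not determine the best exponent, but we can gain a factor of $p$.

\begin{theorem}\label{long}
For every $r\ge2$, Theorem \ref{cfz} holds with $o(p^{r-1})$ in place of $o(p^r)$.
\end{theorem}

\subsection{Notation}

Throughout, $V$ is a set of size $n$. Expectations, inner products and $L^a$ norms are taken with respect to the uniform probability measure $\mu$ on $V$ or $V\times V$. A {\em kernel} is a function $h:V\times V\to\R$. We identify it with the operator $(hu)(x)=\E_yh(x,y)u(y)$, and products of kernels are products of operators. For $S\subset V$ we write $h^S$ for the kernel that equals $h$ on $S\times S$ and is 0 elsewhere.

A kernel can be written as $h(x,y)=\sum_is_iu_i(x)v_i(y)$, where the singular values $s_i$ are positive and $(u_i)$, $(v_i)$ are orthonormal systems. We set $\|h\|_{\op}=\max s_i$ and $\|h\|_{S_a}=(\sum s_i^a)^{1/a}$. Thus $\|h\|_{S_2}=\|h\|_2$ and
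$$\|h\|_{S_4}^4=\|hh^T\|_2^2=\E\,h(x,y)h(x',y)h(x,y')h(x',y').$$
The {\em cut norm} $\|h\|_{\cut}$ is the maximum of $|\langle u,hv\rangle|$ over $u,v:V\to[-1,1]$. Finally, we write
$$t(f_1,f_2,f_3)=\E\,f_1(x,y)f_2(y,z)f_3(z,x)=\tr(f_1f_2f_3).$$
H\"older's Inequality for singular values gives $|t(f_1,f_2,f_3)|\le\prod_i\|f_i\|_{S_3}$.

\section{Majorants}

It will be convenient to treat groups and graphs together. For $0<\delta\le1$, we call a kernel $\nu\ge0$ a {\em $\delta$-majorant} if there is $p\in(0,1]$ such that
$$\|\nu\|_2^2\le1/p,\qquad\|\nu-1\|_{S_4}\le\delta p^{3/4}.$$
In this case $A=\nu-1$ satisfies $\|A\|_2^2\le2/p$, and so
\begin{equation}\label{basic}
\|A\|_{\op}\le\delta,\qquad\|A\|_{S_3}^3\le\|A\|_{S_4}^2\|A\|_2\le2\delta^2.
\end{equation}
In particular, for all $X,Y\subset V$,
\begin{equation}\label{rect}
\E\,\nu1_{X\times Y}\le\mu(X\times Y)+\delta.
\end{equation}

Below a majorant, the cut norm controls the operator norm.

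\begin{lemma}\label{cutop}
If $\nu$ is a $\delta$-majorant, $|h|\le\nu+1$ and $\|h\|_{\cut}\le\delta$, then $\|h\|_{\op}\le7\delta^{1/3}$.
\end{lemma}

\begin{proof}
Let $u,v$ be unit vectors and $L=\delta^{-1/3}$. Write $u=u'+u''$, where $u'$ is the restriction of $u$ to $\{|u|\le L\}$, and split $v$ in the same way. Then $\|u''\|_1,\|v''\|_1\le1/L$. Since $|h|\le2+A$, both $|\langle u'',hv\rangle|$ and $|\langle u',hv''\rangle|$ are at most $2/L+\delta$. Also $|\langle u',hv'\rangle|\le L^2\delta$, and the result follows by adding the three bounds.
\end{proof}

The graphs in Theorem \ref{graph} give majorants.

\begin{lemma}\label{cycles}
Let $\Gamma$ satisfy the hypothesis of Theorem \ref{graph} with $p>0$ and $\delta\le2^{1-\ell}$, and let $\nu$ be its adjacency matrix divided by $p$. Then $\|\nu\|_2^2=1/p$ and $\|\nu-1\|_{S_4}^4\le18\delta^{1/(\ell-1)}p^3$.
\end{lemma}

\begin{proof}
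The first claim is clear. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the operator $\nu$, and let $\Delta=\delta p^{4\ell-5}$. We have $\lambda_1\ge\E\nu=1$ and $\sum\lambda_i^{2\ell}\le1+\Delta$. So $\lambda_1^4\le1+\Delta$ and, by H\"older's Inequality,
$$\sum_{i\ge2}\lambda_i^4\le p^{-(\ell-2)/(\ell-1)}\Delta^{1/(\ell-1)}=\delta^{1/(\ell-1)}p^3.$$
Hence $\sum\lambda_i^4\le1+D$, where $D=2\delta^{1/(\ell-1)}p^3\le1$.

Let $d(x)=\E_y\nu(x,y)$, $\sigma^2=\Var d$ and $c=\nu\nu^T$. Then $\E c=1+\sigma^2$ and $\sum\lambda_i^4=\E c^2=(1+\sigma^2)^2+\Var c$, so $\sigma^2\le D/2$ and $\Var c\le D$. With $A=\nu-1$ we have
$$(AA^T)(x,x')=(c(x,x')-\E c)-(d(x)-1)-(d(x')-1)+\sigma^2.$$
Thus $\|AA^T\|_2\le\sqrt D+\sqrt{2\sigma^2}+\sigma^2\le3\sqrt D$.
\end{proof}

\section{Proofs}

The standard route to a sparse removal lemma has three steps:
\begin{itemize}
\item Approximate each function $f_i\le\nu_i$ in the cut norm by a bounded function $g_i$.
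\item Show that $t(f_1,f_2,f_3)$ is close to $t(g_1,g_2,g_3)$.
\item Apply the dense removal lemma to the $g_i$.
\end{itemize}
The difficulty is in the second step. It would be enough to show that $h=f_i-g_i$ has small $S_3$ norm. We know that its singular values are small, but their squares may sum to about $1/p$, and this gives no useful bound on their cubes. In the arithmetic setting, such a bound is usually obtained from a restriction estimate, as in Green \cite{G}.

We will instead bound $\sum\phi(s_i^2)$, where, for a parameter $\theta>0$,
$$\phi(t)=\begin{cases}t^2/\theta&\text{if $|t|\le\theta$}\\2|t|-\theta&\text{otherwise.}\end{cases}$$
Up to scaling, this is the truncated quadratic function used by Scott \cite{Sc} for the densities in a regular partition. Applied to the spectrum, it measures large singular values by their squares and small ones by their fourth powers. A version of the Stein--Tomas argument \cite{T}, applied to one column at a time, will bound the sum in terms of itself, provided that no row contributes too much. We arrange this by giving some rows a smaller weight.

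For $t\ge0$, let $\gamma(t)=\min\{t/\theta,1\}$. Note that
\begin{equation}\label{phigamma}
\phi'(t)=2\gamma(t),\qquad t\gamma(t)\le\phi(t)\le2t\gamma(t).
\end{equation}

\subsection{Finding a good weighting}

The following lemma holds for every kernel.

\begin{lemma}\label{weights}
Let $h$ be a kernel, $\theta>0$ and $\eta\in(0,1)$. There is $w:V\to[0,1]$ with $\E w\ge1-\eta$ such that, if
$$k(x,y)=\sqrt{w(x)}\,h(x,y)=\sum_is_iu_i(x)v_i(y)$$
is the singular value decomposition and $\Phi=1+\sum_i\phi(s_i^2)$, then
\begin{equation}\label{row}
\sum_is_i^2\gamma(s_i^2)u_i(x)^2\le\Phi^{3/2}/\eta\qquad\text{for every $x\in V$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $h_x=h(x,\cdot)$. For $w\in[0,1]^V$, the operator $H_w=k^Tk=\E_xw(x)\,h_x\otimes h_x$ is linear in $w$, and $\Phi(w)=1+\tr\phi(H_w)$. The derivative of $H\mapsto\tr\phi(H)$ on symmetric matrices is $\phi'(H)$: this is clear for polynomials, and follows for $\phi$ by approximation in $C^1$. So
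$$\frac{\partial\Phi}{\partial w(x)}=\frac2n\langle h_x,\gamma(H_w)h_x\rangle.$$

Choose $w\in[0,1]^V$ to maximize $J(w)=\E w+\eta\,\Phi(w)^{-1/2}$. Since $J(w)\ge J(1)\ge1$ and $\Phi\ge1$, we have $\E w\ge1-\eta$. If $w(x)>0$ then decreasing $w(x)$ does not increase $J$, so
$$1-\eta\,\Phi^{-3/2}\langle h_x,\gamma(H_w)h_x\rangle\ge0.$$
The left side of \eqref{row} is $w(x)\langle h_x,\gamma(H_w)h_x\rangle$, so \eqref{row} holds whether or not $w(x)=0$.
\end{proof}

\subsection{The main estimate}

We now show that the $S_3$ norm is controlled by the operator norm, once a small set of vertices has been discarded.

\begin{lemma}\label{main}
Suppose that $\eta\in(0,1)$, $\delta\le\eta^2/100$, $\nu$ is a $\delta$-majorant and $|h|\le\nu+1$. Then there is $S\subset V$ with $\mu(V\setminus S)\le4\eta$ and
$$\|h^S\|_{S_3}^3\le60(\|h\|_{\op}+\eta).$$
\end{lemma}

\begin{proof}
Let $p$ be as in the definition of a majorant. Put $A=\nu-1$ and $e=AA^T$, so that $\|e\|_2\le\delta^2p^{3/2}$. Let $V_0$ be the set of $v\in V$ such that
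$$\E_yA(v,y)\le1,\qquad\E_xA(x,v)\le1,\qquad\E_yA(v,y)^2\le\frac2{\eta p}.$$
By \eqref{basic} and Markov's Inequality, $\mu(V\setminus V_0)\le2\delta^2+\eta\le2\eta$. We may replace $h$ by $h^{V_0}$, as this does not increase its operator norm. Note that for $x,x'\in V_0$,
\begin{equation}\label{codeg}
|e(x,x')|\le\frac2{\eta p},\qquad\E_y(2+A(x,y))(2+A(x',y))\le8+|e(x,x')|.
\end{equation}

Apply Lemma \ref{weights} with $\theta=\eta^2p$, and keep its notation. Set
$$K=\Phi^{3/2}/\eta,\qquad\Psi=\sum_is_i^2\gamma(s_i^2),\qquad R(x,x')=\sum_i\gamma(s_i^2)u_i(x)u_i(x').$$
By \eqref{phigamma} we have $\Psi\le\Phi\le1+2\Psi$. The eigenvalues of $R$ lie in $[0,1]$, and $R$ vanishes outside $V_0\times V_0$. Our goal is to prove that $\Phi<19$.

We first bound the entries of $R$. Since $\theta\gamma(t)=t-(t-\theta)_+$,
$$\theta R(x,x')=(kk^T)(x,x')-\sum_i(s_i^2-\theta)_+u_i(x)u_i(x').$$
As $|k|\le2+A$, the first term has modulus at most $8+|e(x,x')|$ by \eqref{codeg}. As $(t-\theta)_+\le t\gamma(t)$, the sum has modulus at most $K$ by \eqref{row} and Cauchy--Schwarz. Now $K\ge1$, so $\theta|R|\le9K+|e|$. Considering the cases $|e|\le9K$ and $|e|>9K$ separately, we obtain the pointwise bound
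$$R(x,x')^2\le\frac{18K}{\theta}|R(x,x')|+\frac4{\theta^2}e(x,x')^2.$$
Also $\|R\|_2^2=\sum_i\gamma(s_i^2)^2\le\Psi/\theta\le\Phi/\theta$. Multiplying by $|e(x,x')|$, averaging over $V_0\times V_0$ and using \eqref{codeg}, we get
\begin{align}
\E\,|e(x,x')|R(x,x')^2&\le\frac{18K}{\theta}\|e\|_2\|R\|_2+\frac8{\eta p\theta^2}\|e\|_2^2\notag\\
&\le\frac{18\delta^2}{\eta^4}\Phi^2+\frac{8\delta^4}{\eta^5}\le\frac{\Phi^2}{400}.\label{eR}
\end{align}
(This is where the exponent $3/4$ is needed: the powers of $p$ cancel exactly.)

Next we bound $\Psi$. For $y\in V$, let $c=k(\cdot,y)$ be the corresponding column and let $Y(y)=\langle c,Rc\rangle$. Then $\E_yY(y)=\tr(k^TRk)=\Psi$, and $Y$ vanishes outside $V_0$. Fix $y\in V_0$, and write $b=R^{1/2}c$ and $d=Rc$. Thus $\|d\|_2^2\le\|b\|_2^2=Y(y)$. Since $|c(x)|\le2+A(x,y)$ and $\E_x(2+A(x,y))\le3$, Cauchy--Schwarz gives
\begin{equation}\label{st}
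Y(y)^2=\langle c,d\rangle^2\le3\,\E_x(2+A(x,y))d(x)^2\le6Y(y)+3\,\E_xA(x,y)d(x)^2.
\end{equation}
Let $D_y$ be the operator of multiplication by $A(\cdot,y)$, and let $\rho(y)=\|R^{1/2}D_yR^{1/2}\|_{S_2}$. Then
$$\E_xA(x,y)d(x)^2=\langle b,R^{1/2}D_yR^{1/2}b\rangle\le\rho(y)Y(y),$$
and so \eqref{st} implies that $Y(y)\le6+3\rho(y)$. On the other hand,
$$\rho(y)^2=\tr(D_yRD_yR)=\E_{x,x'}A(x,y)A(x',y)R(x,x')^2.$$
Averaging over all $y\in V$ and using \eqref{eR}, we see that $\E\rho^2\le\Phi^2/400$. Hence $\Psi\le6+3\Phi/20$, so $\Phi\le13+3\Phi/10$ and $\Phi<19$.

It remains to sum the cubes of the singular values. The large ones give
$$\sum_{s_i^2>\theta}s_i^3\le\|k\|_{\op}\Psi\le19\|h\|_{\op}.$$
Since $\|k\|_2^2\le\|\nu+1\|_2^2\le4/p$, the small ones give
$$\sum_{s_i^2\le\theta}s_i^3\le\Bigl(\sum_{s_i^2\le\theta}s_i^4\Bigr)^{1/2}\|k\|_2\le(\theta\Psi)^{1/2}\cdot2p^{-1/2}\le9\eta.$$
Let $S=\{x\in V_0:w(x)\ge1/2\}$, so that $\mu(V\setminus S)\le4\eta$. We obtain $h^S$ from $k$ by composing on the left with a multiplication operator of norm at most $\sqrt2$, and on the right with one of norm at most 1. So $\|h^S\|_{S_3}^3\le2^{3/2}(19\|h\|_{\op}+9\eta)$, which is enough.
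\end{proof}

\subsection{Counting and removal}

Lemma \ref{main} leads quickly to a two-sided counting lemma. Note that the three majorants need not have the same value of $p$.

\begin{lemma}\label{count}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Suppose that, for $i=1,2,3$, the kernel $\nu_i$ is a $\delta$-majorant, $0\le f_i\le\nu_i$, $0\le g_i\le1$ and $\|f_i-g_i\|_{\cut}\le\delta$. Then
$$|t(f_1,f_2,f_3)-t(g_1,g_2,g_3)|\le\epsilon.$$
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, and choose $\delta\le\eta^2/100$ with $7\delta^{1/3}\le\eta$. Put $\beta=(120\eta)^{1/3}$ and $\beta'=(1+\beta)^3-1$. Apply Lemmas \ref{cutop} and \ref{main} to each $h_i=f_i-g_i$, and let $S$ be the intersection of the three resulting sets. Then $B=V\setminus S$ has $\mu(B)\le12\eta$, and $\|h_i^S\|_{S_3}\le\beta$. Since $\|g_i^S\|_{S_3}\le\|g_i\|_2\le1$, expanding $f_i^S=g_i^S+h_i^S$ gives
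$$|t(f_1^S,f_2^S,f_3^S)-t(g_1^S,g_2^S,g_3^S)|\le\beta'.$$

Triples that meet $B$ contribute at most $36\eta$ to $t(g_1,g_2,g_3)$. Triples with $x\in B$ contribute at most $\tr(P\nu_1\nu_2\nu_3)$ to $t(f_1,f_2,f_3)$, where $P$ is multiplication by $1_B$. Write $\nu_i=1+A_i$, and note that the constant kernel 1 has $S_3$ norm 1, while $\|A_i\|_{S_3}\le\beta$ by \eqref{basic}. So this trace is at most $\mu(B)+\beta'$. The same applies to $y$ and $z$. The total error is at most $72\eta+4\beta'$, which tends to 0 with $\eta$.
\end{proof}

We will combine this with two known results. The first is the Triangle Removal Lemma of Ruzsa and Szemer\'edi \cite{RS}, applied to a tripartite graph. It says that for every $\alpha>0$ there is $c>0$ such that, if $H_1,H_2,H_3\subset V\times V$ and $t(1_{H_1},1_{H_2},1_{H_3})\le c$, then we can make this count 0 by removing a set of measure at most $\alpha$ from each $H_i$.

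The second is Scott's Regularity Lemma for matrices \cite{Sc}. Given a kernel $f$, write $d(X,Y)$ for its average on $X\times Y$. Call $X\times Y$ {\em regular} if $|d(X',Y')-d(X,Y)|\le\eta\|f\|_1$ for all $X'\subset X$, $Y'\subset Y$ with $|X'|\ge\eta|X|$, $|Y'|\ge\eta|Y|$. The lemma says that for every $\eta>0$ there is $M$ such that, if $n\ge M$, the rows and the columns can each be split into an exceptional class of size less than $\eta n$ and at most $M$ classes of equal size, so that all but a proportion $\eta$ of the nonexceptional blocks are regular. For $n<M$ we can use singletons.

\begin{lemma}\label{removal}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $\nu_1,\nu_2,\nu_3$ are $\delta$-majorants, $0\le f_i\le\nu_i$ and $t(f_1,f_2,f_3)\le\delta$, then there are $B_1,B_2,B_3\subset V\times V$ with $\E f_i1_{B_i}\le\epsilon$ such that every triple $(x,y,z)$ has $(x,y)\in B_1$, $(y,z)\in B_2$ or $(z,x)\in B_3$.
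\end{lemma}

\begin{proof}
We may assume that $\epsilon<1$. Let $\alpha=\epsilon/8$, and let $c$ be given by the Triangle Removal Lemma. Let $\delta_0$ be given by Lemma \ref{count} with error $c\alpha^3/2$. Put $\eta=\min\{\alpha,\delta_0/40\}$, and let $M$ be given by the Regularity Lemma. We take $\delta$ small in terms of all these constants.

Apply the Regularity Lemma to each $f_i$, noting that $\|f_i\|_1\le2$. Call a block {\em bad} if it is exceptional or not regular; the bad blocks have total measure at most $3\eta$. Let $g_i$ be 0 on bad blocks, and $\min\{1,d(X,Y)\}$ on every other block $X\times Y$.

Consider a rectangle $X'\times Y'$ inside a block $X\times Y$. If the block is bad, then $|\E(f_i-g_i)1_{X'\times Y'}|\le\mu(X\times Y)+\delta$ by \eqref{rect}. Otherwise this quantity is at most $2\eta\mu(X\times Y)+\delta$: we use regularity and \eqref{rect} if $|X'|\ge\eta|X|$ and $|Y'|\ge\eta|Y|$, and \eqref{rect} alone if not. Summing over blocks, we see that $|\E(f_i-g_i)1_Q|\le5\eta+(M+1)^2\delta$ for every rectangle $Q$. So
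$$\|f_i-g_i\|_{\cut}\le20\eta+4(M+1)^2\delta\le\delta_0,$$
and Lemma \ref{count} gives $t(g_1,g_2,g_3)\le c\alpha^3$.

Let $H_i=\{g_i\ge\alpha\}$. Then $t(1_{H_1},1_{H_2},1_{H_3})\le c$, so there are sets $R_i$ of measure at most $\alpha$ such that the sets $H_i\setminus R_i$ span no triangle. The common refinement of our six partitions has at most $(M+1)^6$ classes; we call a product of two of these classes a {\em cell}. Let $R_i^*$ be the union of the cells in which $R_i$ has density at least $1/3$, and let $B_i$ be the union of $R_i^*$ and the complement of $H_i$.

Suppose that some triple avoids $B_1,B_2,B_3$. A random triple from the same three classes has its pairs in $H_1,H_2,H_3$, and with positive probability it avoids $R_1,R_2,R_3$. This is a contradiction. Finally, $B_i$ is covered by $R_i^*$ (which has measure at most $3\alpha$), the bad blocks, and blocks on which $f_i$ has average less than $\alpha$. So \eqref{rect} gives
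$$\E f_i1_{B_i}\le3\alpha+3\eta+\alpha+2(M+1)^{12}\delta\le\epsilon.\qedhere$$
\end{proof}

Our first two theorems now follow.

\begin{proof}[Proof of Theorem \ref{roth}]
Take $V=Z$ and
$$f_1(x,y)=f(2x+y),\quad f_2(y,z)=f(-y-2z),\quad f_3(z,x)=f(x-z),$$
and define $\nu_i$ from $\nu$ in the same way. As $|Z|$ is odd, we have $\|\nu_i-1\|_{S_4}=\|\nu-1\|_{U^2}$, so each $\nu_i$ is a $\delta$-majorant. Also $t(f_1,f_2,f_3)=\Lambda_3(f)$. Let $\delta$ be given by Lemma \ref{removal} with $\epsilon=\alpha/4$, and suppose that $\Lambda_3(f)<\delta$.

Consider the triples with $x+y+z=0$. Such a triple is determined by any two of its coordinates, and all three kernels take the value $f(2x+y)$ on it. Since each triple has a pair in some $B_i$, we get $\E f\le\sum_i\E f_i1_{B_i}\le3\alpha/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
We may assume that $p>0$. Let $G$ be the subgraph, and let $f$ be its adjacency matrix divided by $p$, so that $t(f,f,f)\le6\delta$. If $\delta$ is small enough then, by Lemma \ref{cycles}, we can apply Lemma \ref{removal} with $\epsilon/3$ in place of $\epsilon$ and $f_1=f_2=f_3=f$. Delete every edge $xy$ of $G$ such that $(x,y)$ or $(y,x)$ lies in some $B_i$. This removes at most $\epsilon pn^2$ edges and leaves no triangle.
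\end{proof}

\subsection{Sharpness}

Let $q\ge5$ be prime, and let $Z\cong\F_q^6$ be the group of symmetric 3 by 3 matrices over $\F_q$. Let $S$ be the set of matrices of rank 2, and let $T$ be the set of $A\in S$ such that $x^TAx=0$ only for $x\in\ker A$. Both sets are closed under multiplication by nonzero scalars. There are $q^2+q+1$ possible kernels, and each belongs to $q^3-q^2$ members of $S$ and $q(q-1)^2/2$ members of $T$. So $|S|=pn$ and $|T|\ge2|S|/5$.

\begin{lemma}\label{conics}
If $A,B,C\in T$ and $A+B+C=0$, then $A,B,C$ have the same kernel.
\end{lemma}

\begin{proof}
Let the kernels be spanned by $u,v,w$. If two kernels agree then so do all three, so suppose that they are distinct. If $u,v,w$ are linearly dependent, we can rescale so that $w=u+v$. Then $0=(A+B)w=Av+Bu$, so $v^TAv=-v^TBu=0$, which is impossible as $A\in T$.

Thus $u,v,w$ is a basis. We have $v^TAw=-v^TBw-v^TCw=0$, and similarly for $B$ and $C$. So in this basis the three quadratic forms are diagonal, with diagonals $(0,a,-b)$, $(-c,0,b)$ and $(c,-a,0)$ for some nonzero $a,b,c$. Since $A,B,C\in T$, all of $ab$, $bc$ and $ca$ are nonsquares. But their product is a square, a contradiction.
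\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first estimate the Fourier coefficients of $\nu=1_S/p$. The nontrivial characters of $Z$ are $\chi_B(A)=\exp(2\pi i\tr(AB)/q)$, for nonzero $B\in Z$. For a projective point $v$, let $W_v=\{A:Av=0\}$, a subspace of dimension 3. If $R$ is the set of matrices of rank 1, then
$$1_S=\sum_v1_{W_v}-(q+1)1_R-(q^2+q+1)1_{\{0\}}.$$
The character $\chi_B$ is trivial on $W_v$ exactly when the linear form $v^Tx$ divides $x^TBx$, and this happens for at most two points $v$. The members of $R$ are the nonzero multiples of the matrices $vv^T$, so $\sum_{A\in R}\chi_B(A)=qm-(q^2+q+1)$, where $m\le2q+1$ is the number of points $v$ with $v^TBv=0$. Therefore
$$\Bigl|\sum_{A\in S}\chi_B(A)\Bigr|\le2q^3+(q+2)(q^2+q+1)\le4q^3,$$
and $|\hat\nu(B)|\le5p^2$. By Parseval's Identity, for every real $a\ge2$,
\begin{equation}\label{moments}
\sum_{B\ne0}|\hat\nu(B)|^a\le5^{a-2}p^{2a-5}.
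\end{equation}

For the first part, let $\Gamma$ and $G$ be the Cayley graphs of $S$ and $T$. The bound on closed walks is \eqref{moments} with $a=2\ell$. By Lemma \ref{conics}, the equation $A+B+C=0$ has at most $(q^2+q+1)q^6\le3p^4n^2$ solutions in $T$. So $G$ has at most $p^4n^3$ triangles. However, $G$ has at least $pn^2/5$ edges, and the affine lines with directions in $T$ partition these into copies of $K_q$. To destroy all triangles we must delete at least a third of the edges in each copy.

For the second part, identify $Z$ with $Q=\{0,\ldots,q-1\}^6$, and let $\pi(x)=\sum_{i=0}^5x_iq^i$. This is a bijection from $Q$ to $\Z_n$, and we take $S'=\pi(S)$. Split $Q$ into 64 boxes, each of diameter at most $(q-1)/2$ in every coordinate. Let $T'$ be the image of the largest intersection of $T$ with a box, so that $|T'|\ge|S'|/160$. If $x,y,z$ lie in one box and $\pi(x-2y+z)\equiv0\pmod n$, then $x-2y+z=0$, since its coordinates have modulus less than $q$. As $-2T=T$, the count above gives $\Lambda_3(1_{T'}/p)\le3p$.

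Finally, let $H=\nu-1$ and $P(\xi)=\sum_{x\in Q}H(x)e^{2\pi i\,x\cdot\xi}$ for $\xi\in(\R/\Z)^6$. Then $n^3\|1_{S'}/p-1\|_{U^2}^4$ is the sum of $H(x)H(y)H(z)H(w)$ over quadruples in $Q$ for which $c=x+y-z-w$ satisfies $\pi(c)\equiv0\pmod n$. There are at most $4^6$ possible vectors $c$. The contribution of each is a Fourier coefficient of $|P|^4$, and so is at most $\int|P|^4$. The Marcinkiewicz--Zygmund Inequality \cite[Chapter X, \S7]{Zy} says that the mean of $|F|^4$ on the unit circle, for a polynomial $F$ of degree less than $q$, is at most an absolute constant times its mean on the $q$th roots of unity. Applying this in each coordinate gives $\int|P|^4=O(n^3\|H\|_{U^2(Z)}^4)$, which is $O(n^3p^3)$ by \eqref{moments}.
\end{proof}

\subsection{Longer progressions}

Here we rely on the reduction given by Conlon, Fox and Zhao \cite{CFZ2,CFZ3}, and improve one of their estimates. They encode $\nu$ by functions $\nu_0,\ldots,\nu_r$ with values in $[0,1/p]$, where $\nu_j$ depends on all the variables $x_0,\ldots,x_r$ except $x_j$. Each $\nu_j-1$ has box norm $U=\|\nu-1\|_{U^r}$. So, by the Gowers--Cauchy--Schwarz Inequality, a product of values of $\nu_j-1$ at $m$ distinct vertices of a random $r$-dimensional box has expectation at most $U^m$ in modulus.

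As explained in \cite{CFZ3}, the conclusion of Theorem \ref{cfz} holds provided that $U=o(1)$ and the following two statements hold (with any index in the role of 0, and with any of the $\nu_j$ replaced by 1).
\begin{itemize}
\item[(a)] $\E(\E_{x_0}\nu_1\cdots\nu_r-1)^2=o(1)$.
\item[(b)] For $1\le j\le r$ and $\iota\in\{0,1\}$, let $g_{j,\iota}\ge0$ be a function of the same variables as $\nu_j$, with $g_{j,\iota}\le1$ or $g_{j,\iota}\le\nu_j$. Then, writing $x=(x_1,\ldots,x_r)$,
$$Q_0=\E_{x,z_0,z_1}(\nu_0(x)-1)\prod_{j,\iota}g_{j,\iota}(z_\iota,x)=o(1).$$
\end{itemize}
They obtain (a) when $U=o(p^{r-1})$, and (b) when $U=o(p^r)$.

\begin{proof}[Proof of Theorem \ref{long}]
We must prove (b) when $U=o(p^{r-1})$. We follow the argument in \cite{CFZ3}, but stop one step earlier. For $\omega\in\{0,1\}^i$, let $x^\omega=(x_1^{\omega_1},\ldots,x_i^{\omega_i},x_{i+1},\ldots,x_r)$, and define
$$Q_i=\E\prod_{\omega\in\{0,1\}^i}\Bigl((\nu_0(x^\omega)-1)\prod_{j>i}\prod_\iota g_{j,\iota}(z_\iota,x^\omega)\Bigr).$$
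The $2^{i+1}$ factors with $j=i+1$ do not depend on $x_{i+1}$. Their product is at most $p^{-2^{i+1}}$ and has expectation at most $1+o(1)$. So Cauchy--Schwarz gives $Q_i^2\le(1+o(1))p^{-2^{i+1}}Q_{i+1}$, and hence
$$|Q_0|\le(1+o(1))\,p^{-(r-1)}Q_{r-1}^{1/2^{r-1}}.$$

Now let $\omega$ range over $\{0,1\}^{r-1}$. We have $Q_{r-1}=\E\,aG_0G_1$, where
$$a=\E_{x_r}\prod_\omega(\nu_0(x^\omega)-1),\qquad G_\iota=\E_z\prod_\omega g_{r,\iota}(z,x^\omega),$$
and $\|a\|_2\le U^{2^{r-1}}$. Each $G_\iota$ is bounded by 1 or by
$$\E_z\prod_\omega\nu_r(z,x^\omega)=\sum_{\Omega\subset\{0,1\}^{r-1}}F_\Omega,\qquad F_\Omega=\E_z\prod_{\omega\in\Omega}(\nu_r(z,x^\omega)-1).$$
Here $\|F_\Omega\|_2^2\le U^{2|\Omega|}$ and $\|F_\Omega\|_\infty\le p^{-|\Omega|}$. Since $U\le p$ for large $N$, it follows that $\|F_\Omega\|_4\le1$, and so $\|G_\iota\|_4\le2^{2^{r-1}}$. By H\"older's Inequality, $Q_{r-1}\le(4U)^{2^{r-1}}$. Thus $|Q_0|\le(4+o(1))Up^{-(r-1)}=o(1)$.
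\end{proof}

\section{Final remarks}

The count in Theorem \ref{roth} includes trivial progressions, but these cause no trouble. Suppose that $\nu=1_S/p$, where $S$ has density $p\le1/2$. Then $\|\nu-1\|_{U^2}^4\ge1/(4p^2|Z|)$, so trivial progressions contribute at most $1/(p^2|Z|)\le4\delta^4p^3$. Hence, for small $\delta$, every subset of $S$ of relative density at least $\alpha$ contains a nontrivial progression. The same inequality shows that our hypothesis, like the eigenvalue condition in \cite{KRSS}, requires $p$ to be at least of order $|Z|^{-1/5}$.

It would be interesting to know the best exponent for $r\ge3$. Theorem \ref{long} is not sharp when $r=2$, and we see no reason for it to be sharp in general.

Finally, there may be a version of Lemma \ref{removal} that does not mention the density at all. By H\"older's Inequality, a $\delta$-majorant satisfies $\|\nu-1\|_{S_{5/2}}^{5/2}\le2\delta$. Is it enough to assume that $\|\nu_i-1\|_{S_{5/2}}$ is small? By \eqref{moments}, the corresponding statement is false for every exponent greater than $5/2$.

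\end{document}
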